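# Non-normal symmetric Cayley graphs of prime valency on simple groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma$ be a connected $X$-symmetric Cayley graph of a finite simple group $T$, of prime valency $r\ge7$ and with insolvable vertex stabilizers. Li and Lu gave a seventeen-line list of the possibilities when $T$ is not normal in $X$. We give a short, computer-free proof of their theorem, and show that only the first two lines can occur.

## 1. Introduction

Graphs are finite, simple and undirected throughout, and groups are finite. For a graph $\Gamma$ and $X\le\mathrm{Aut}(\Gamma)$, we write $X_\alpha$ for the stabilizer of a vertex $\alpha$ and $\Gamma(\alpha)$ for its set of neighbours. We call $\Gamma$ *$X$-symmetric* if $X$ is transitive on arcs, and a *Cayley graph* of $T\le\mathrm{Aut}(\Gamma)$ if $T$ is regular on vertices.

Fix an odd prime $r$. Fang, Ma and Wang [5] showed that only finitely many simple groups have a connected non-normal symmetric Cayley graph of valency $r$, and asked which groups these are. See [4, 22] for $r\le5$, [24] for $r=7$, and [23] for solvable stabilizers.

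For $r\ge7$ and insolvable stabilizers, Li and Lu [17, Theorem 2] proved that $T$ embeds properly in a composition factor $L$ of $X$, with $(L,T,r)$ in a table of seventeen lines. The group $L$ is alternating in the first two lines and classical in the other fifteen. Their proof descends through the maximal factorizations family by family. It uses several further classifications of subgroups and factorizations, Trofimov's theorem, and computations in GAP. Their result remains the reference for this case in the recent paper [2].

We prove the following theorem. Its two cases are Lines 1 and 2 of their table, so it contains their result.

**Theorem 1.** *Let $\Gamma$ be a connected $X$-symmetric Cayley graph of a simple group $T$, of prime valency $r\ge7$, where $T\le X\le\mathrm{Aut}(\Gamma)$. Suppose that $T$ is not normal in $X$ and that $X_\alpha$ is insolvable. Then the normal closure of $T$ in $X$ is an alternating group $A_n$, and one of the following holds.*

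1. *$T\cong A_{n-1}$, $r\mid n$, $r^2\nmid n$, and $n$ is not prime.*
2. *$n=r+1=|T|$ and $\Gamma=K_{r+1}$.*

The saving comes from using the regularity of $T$ at the start. We obtain a factorization $L=TH$, where $H$ is a vertex stabilizer. If $L$ is classical in characteristic $p$, then $T\cap H$ is almost a $p$-group, so the $p'$-parts of $|T|$ and $|H|$ multiply to about that of $|L|$. For symplectic and orthogonal groups, one inequality between $p$-parts and $p'$-parts then forces $H$ into a parabolic subgroup. Parabolic factorizations are few, and in each of them $|H|_{p'}$ is too large.

Several ideas come from earlier work. Section 3 simplifies, for regular $T$, the reduction in [17, Section 3]. Bounding the solvable radical by degrees of representations is also an idea of [17]. The weight in Section 5 is a variant of the logarithmic proportion in [13].

The closest other work is that of Li, Wang and Xia [16]. With computer assistance, they classify factorizations whose intersection involves only primes dividing the Schur multiplier. Our intersection may have a large $p$-part, and we do not use their results, but the first half of Section 6.1 parallels their linear case. The short descent in Lemma 6.5 is a special case of the method of [7].

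The results we quote depend on the classification of finite simple groups. The only factorization theorems used are those of [12] and [18]. Facts about individual small groups are taken from [1].

## 2. Preliminaries

Group notation follows [18]. We write $Y^\infty$ for the solvable residue of $Y$, and $|Y|_p$, $|Y|_{p'}$ for the $p$-part and $p'$-part of $|Y|$.

### 2.1. Primitive divisors and linear groups

For $q=p^f$, let $q_e$ denote a prime modulo which $p$ has order $ef$. By Zsigmondy's theorem it exists if $ef\ge3$ and $(p,ef)\ne(2,6)$. We have $q_e>e$, and $q_e\mid q^i-1$ exactly when $e\mid i$.

**Lemma 2.1** (Hering [11]). *Let $Y\le \mathrm{GL}_n(q)$ be insolvable and transitive on the $i$-subspaces, for some $0<i<n$. Then $Y$ is transitive on $1$-subspaces (Block's lemma), and one of the following holds.*

1. *$Y^\infty$ is $\mathrm{SL}_a(Q)$, $\mathrm{Sp}_a(Q)$ or $G_2(Q)'$ (with $a=6$), acting naturally on $\mathbb F_q^n=\mathbb F_Q^a$.*
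2. *The only nonabelian composition factor of $Y$ is $A_5$, $A_6$, $A_7$ or $L_2(13)$. Either $n=2$, or $(n,q)=(4,2)$, or $(n,q)\in\{(4,3),(6,3)\}$ and $|Y|_3=3$.*

### 2.2. Factorizations

If $L=YZ$ and $Y\le A\le L$, then $A=Y(A\cap Z)$ and $|L:A|$ divides $|Z|$. The next lemma is read from [18, Theorem A, Tables 1–4]. Here $h$ is the Coxeter number: $n$ for $L_n(q)$ and $U_n(q)$, $2m$ for $\mathrm{PSp}_{2m}(q)$ and $\Omega_{2m+1}(q)$, and $2m-2$ for $\mathrm{P}\Omega^\pm_{2m}(q)$.

**Lemma 2.2.** *Let $L$ be a simple classical group over $\mathbb F_q$ of characteristic $p$. Suppose that $L$ is not alternating and that $|L|$ has a prime divisor at least $7$. Let $L=AB$ with $A,B$ maximal and insolvable. Up to $\mathrm{Aut}(L)$ and interchanging $A$ and $B$, one of the following holds.*

**(a)** *$L=L_n(q)$ with $n$ composite, $B=P_1$, and $A$ is of type $\mathrm{Sp}_n(q)$ or $\mathrm{GL}_a(q^b)$, with $b$ prime and $a\ge2$.*

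**(b)** *$L=U_{2m}(q)$ with $m\ge2$, and $A=N_1$. The group $B$ is $P_m$, is of type $\mathrm{Sp}_{2m}(q)$, is of type $\mathrm{GL}_m(4)$ with $q=2$, or is a non-parabolic subgroup of $U_6(2)$ or $U_{12}(2)$. In $U_4(3)$, $A$ may also be $L_3(4)$. There is one further triple, $(L,A,B)=(U_9(2),J_3,P_1)$.*

**(c)** *$L=\mathrm{PSp}_4(q)$, and $A$ is $L_2(q^2).2$ or $\mathrm{Sz}(q)$. Either $B=P_1$ and $A\cong L_2(q^2).2$, or $q$ is even and $B\cong\mathrm{SL}_2(q)\wr2$, or $q$ is even and $B\cong A\cong L_2(q^2).2$.*

**(d)** *$L$ is symplectic or orthogonal with $h\ge6$. Each factor $C\in\{A,B\}$ is parabolic with $|O_p(C)|\ge q^{h/2}$, or satisfies $|L:C^\infty|_p\ge q^{h/2}$. If $B$ is parabolic, then $(L,B,A)$ is in Table 1.*

| $L$ | $B$ | Type of $A$ |
|---|---|---|
| $\mathrm{PSp}_{2m}(q)$ | $P_1$ | $\mathrm{Sp}_{2a}(q^b)$; $G_2(q)$ if $m=3$, $q$ even; $L_2(13)$ if $m=q=3$ |
| $\Omega_7(q)$, $q$ odd | $P_1$ | $G_2(q)$ |
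| $\mathrm P\Omega^-_{2m}(q)$, $m\ge5$ odd | $P_1$ | $\mathrm{GU}_m(q)$; $A_{12}$ if $(m,q)=(5,2)$ |
| $\mathrm P\Omega^+_{2m}(q)$, $m\ge6$ even | $P_1$ | $\mathrm{GU}_m(q)$ |
| $\mathrm{Sp}_{2m}(q)$, $q$ even | $P_m$ | $O^-_{2m}(q)$ |
| $\Omega_{2m+1}(q)$, $q$ odd | $P_m$ | $N_1^-$; $S_9$, $\mathrm{Sp}_6(2)$ or $2^6{:}A_7$ if $m=q=3$ |
| $\mathrm P\Omega^+_{2m}(q)$, $m\ge4$ | $P_m$ | $N_1$, $N_2^-$; $A_9$ if $(m,q)=(4,2)$; $\Omega_8^+(2)$ if $(m,q)=(4,3)$ |

Table 1. Parabolic factorizations with $h\ge6$.

The same tables give two facts about unitary groups.

- **(U1)** $P_1$ is a factor in a proper factorization of $U_4(q)$ only if $q=3$.
- **(U2)** Suppose that an almost simple group with socle $U_n(q)$, $n$ odd, is a product of two core-free subgroups, and that one of them, $Y$, is insolvable. Then $Y$ meets the socle inside $L_2(7)<U_3(3)$, inside $A_7<U_3(5)$, or inside $J_3$ or $P_1$ of $U_9(2)$.

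The omissions from [18] recorded in [7] concern proper extensions of $\Omega_8^+(4)$ and $\Omega_8^+(16)$, and do not affect these statements.

### 2.3. Stabilizers

Let $\Gamma$ be connected, non-bipartite and $G$-symmetric of prime valency $r\ge7$, and put $H=G_\alpha$. By connectivity, $r$ is the largest prime divisor of $|H|$ and $r^2\nmid|H|$.

**Lemma 2.3** (Lorimer [19]). *A normal subgroup $K$ of $G$ is semiregular or arc-transitive. If $K$ is intransitive, then $G/K$ is faithful and arc-transitive on the quotient graph $\Gamma_K$. This graph has valency $r$, and its vertex stabilizer is the isomorphic image of $H$.*

Now let $H$ be insolvable. Then the group $F$ induced by $H$ on $\Gamma(\alpha)$ is insolvable. By Burnside's theorem and [8], its socle $S$ satisfies one of the following.

- $S=A_r$.
- $F=S$ is $L_2(11)$ or $M_{11}$ with $r=11$, or $M_{23}$ with $r=23$.
- $S=L_d(Q)$ and $F\le\mathrm{P\Gamma L}_d(Q)$, with $r=(Q^d-1)/(Q-1)$. We call this case *projective*.

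In the projective case write $Q=p_0^k$ with $p_0$ prime. Since $r$ is prime, $d$ is prime, $(d,Q-1)=1$, $k$ is a power of $d$, and $p_0$ has order $dk$ modulo $r$. If $d=2$, then $p_0=2$ and $Q\ge16$.

Fix $\beta\in\Gamma(\alpha)$. Let $H^{[1]}=G_\alpha^{[1]}$ be the kernel of $H\to F$, and put $E=G_\alpha^{[1]}\cap G_\beta^{[1]}$. Then $J=H^{[1]}/E$ is isomorphic to a normal subgroup of $F_\beta$. If $J\ne1$, it contains the socle of $F_\beta$, which in the cases above is $A_{r-1}$, $A_5$, $A_6$, $M_{22}$, or elementary abelian of order $Q^{d-1}$.

We use two theorems of Weiss [20, 21]; see also [15, Section 2].

- $E=1$ unless $S$ is projective, in which case $E$ is a $p_0$-group.
- If $E\neq1$, $d=2$ and $p_0=2$, then $(Q-1)/(3,Q-1)$ divides $|H^{[1]}|$.

In particular, $|H|$ and $|F|$ have the same prime divisors.

**Lemma 2.4.**

1. *For a prime $p$, we have $O_p(H)\ne1$ if and only if $S$ is projective, $p=p_0$ and $H^{[1]}\ne1$.*
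2. *If $d=2$ and $H^{[1]}\ne1$, then $H$ has an element of order $r(Q-1)/3$, and $5(Q^2-1)\le|H|_{2'}<Q^3$.*

*Proof.* Part (1) follows from the description of $E$ and $J$.

For (2), note that $Q\ge16$ and $3\mid Q-1$. We first show that $(Q-1)/3$ divides $|H^{[1]}|$; by Weiss's theorem we may assume $E=1$. Then $R=O_2(H^{[1]})$ has order $Q$ and is regular on $\Gamma(\beta)\setminus\{\alpha\}$. Since $r\nmid|\mathrm{GL}_k(2)|$, the image of $C_H(R)$ in $F$ contains $S$. So $C_H(R)$ has an element $x$ of odd order that fixes $\beta$ and has order $Q-1$ on $\Gamma(\alpha)$. An element of odd order centralizing the regular $2$-group $R$ is trivial on $\Gamma(\beta)$. Hence $x\in G_\beta^{[1]}$, as required.

Thus a Hall $2'$-subgroup $D$ of the solvable group $H^{[1]}$ is cyclic, with $(Q-1)/3\mid|D|\mid Q-1$. By the Frattini argument, an element of order $r$ normalizes $D$. It centralizes $D$ because $r>|D|$. ∎

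## 3. The normal closure of $T$

From now on $\Gamma$, $X$ and $T$ satisfy the assumptions of Theorem 1. Let $N$ be the normal closure of $T$ in $X$, and put $H=N_\alpha$.

Since $r$ is odd, $|T|$ is even and greater than $2$. So $T$ is nonabelian, $\Gamma$ is not bipartite, and $N$ is perfect. As $N\ne T$, the group $N$ is arc-transitive. Its local action contains the socle of that of $X$, so $H$ is insolvable and Section 2.3 applies to it.

**Lemma 3.1.** *$N$ has a solvable intransitive normal subgroup $M$ such that $N/M$ is simple and $r\nmid|M|$.*

*Proof.* We use the following observation twice. Suppose that $T$ acts on a product of $j$ nonabelian simple groups, and that $s^{j-1}$ divides $|T|$ for an odd prime $s$. Since $|j!|_s\le s^{(j-1)/2}$, the group $T$ normalizes each factor. By the Schreier conjecture it induces inner automorphisms.

Let $K$ be a maximal intransitive normal subgroup of $X$, and put $M=K\cap N$. Then $|K|$ is a proper divisor of $|T|$. On a nonabelian chief factor of $X$ inside $M$, the group $T$ would induce inner automorphisms, and these would be trivial by order. Then $N$ would centralize that factor, which is absurd. So $M$ is solvable.

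The stabilizer $(MT)_\alpha$ has order $|M|$, so $|M|$ divides $|H|$. Suppose that $r\mid|M|$. Then $N$ has a chief factor $I_1/I_0$ of order $r$ inside $M$, and it is central because $N$ is perfect. The group $TI_1/I_0\cong T\times\mathbb Z_r$ contains a Sylow $r$-subgroup of $N/I_0$. By Gaschütz's theorem $I_1/I_0$ is a direct factor of $N/I_0$, a contradiction.

It remains to show that the socle $R$ of $X/K$ is simple and contains the image of $T$. Note that $X/K$ is quasiprimitive on $\Sigma=\Gamma_K$.

Suppose that $R$ is abelian. Then $\Sigma$ has $2^e$ vertices and $T$ embeds in $\mathrm{GL}_e(2)$. By [8], a simple group with a subgroup of index $2^e$ is $A_{2^e}$, or $L_2(s)$ with $s=2^e-1$ prime. The first is too large. In the second, the normalizer of a Singer cycle gives $(s-1)/2\le e$, so $e=3$. Then $r=7$, $|K|=21$ and $X_\alpha=H\cong L_3(2)$. Hence $N=X$ and $r\mid|M|$, a contradiction.

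So $R=R_1\times\dots\times R_j$, with isomorphic nonabelian simple factors and trivial centralizer. If $R$ is regular, then $|R_1|^j$ divides $|T|$. Otherwise its stabilizer has $r$-part exactly $r$, and $r^{j-1}$ divides $|T|$. By the observation, $T\le R$, and so $|R_1|\ge|T|$.

If $j\ge2$, then $R$ is arc-transitive, and each $R_i$ is transitive by Lemma 2.3. Thus $j=2$, both factors are regular, and the stabilizer in $R$ induces $\mathrm{Inn}(R_1)$ on $R_1$. The neighbours of the identity then form a conjugacy class of prime size in $R_1$. This contradicts Burnside's theorem on class sizes. ∎

Put $L=N/M$, and identify $T$ and $H$ with their images in $L$. Since $N=TH$ with trivial intersection,

$$L=TH,\qquad |T||H|=|L||M|,\qquad r\mid|L:T|. \tag{3.1}$$

The index $|L:H|$ is even, because it counts the vertices of $\Gamma_M$. An element $t\in L$ reversing the relevant arc of $\Gamma_M$ satisfies

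$$t\in N_L(H_\beta),\qquad t^2\in H_\beta,\qquad L=\langle H,t\rangle. \tag{3.2}$$

**Lemma 3.2.**

1. *If $M$ contains a noncentral chief factor of $N$ of order $s^e$, then $s^e$ divides $|H|$, and $L$ is a section of $\mathrm{GL}_e(s)$.*
2. *If every such factor has $s=p$, then $M$ has a normal Sylow $p$-subgroup $O$, and $N/O$ is quasisimple.*

*Proof.* Every nontrivial quotient of $N$ maps onto $L$, which gives (1). In (2), $M$ is $s$-nilpotent for every $s\ne p$, so $O$ exists. The group $M/O$ is hypercentral in the perfect group $N/O$, hence central. ∎

We shall combine part (1) with the Feit–Tits theorem [6], in the form of [9, Theorem 7.1]:

**(FT)** If $L$ is a section of $\mathrm{GL}_e(s)$, then either $L$ has a nontrivial projective representation of degree at most $e$ in characteristic $s$, or $s$ is odd and $L$ embeds in $\mathrm{Sp}_{2j}(2)$ with $2^j\le e$.

In the second case $L$ has a representation of degree $2j\le e$ in characteristic $2$.

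## 4. Graphs arising from non-classical groups

**Theorem 4.1.** *If $L=A_n$, then $M=1$ and conclusion (1) or (2) of Theorem 1 holds.*

*Proof.* If $n\le8$, then $r=7$. As $|L:H|$ is even, $n=8$ and $H$ is $A_7$ or $L_3(2)$. Since $7\nmid|T|$, (3.1) gives $T=A_6$ and $|M|\in\{3,45\}$. By Lemma 3.2, $N$ is then quasisimple. But the Schur multiplier of $A_8$ has order $2$.

So $n\ge9$. Nontrivial projective representations of $A_n$ have degree at least $n-2$ [14, Proposition 5.3.7]. Since $|L:H|$ is even, $|H|_s\le s^{n-3}$ for all primes $s$. By Lemma 3.2 and (FT), $N$ is $A_n$ or its double cover.

Apply [18, Theorem D]. Its exception for $n=10$ has factors inside $\mathrm{P\Gamma L}_2(8)$ and $S_5\wr S_2$, and neither can contain $H$. So one factor $Y\in\{T,H\}$ satisfies $A_{n-j}\unlhd Y\le S_{n-j}\times S_j$, where $1\le j\le5$. Now $Y$ lifts isomorphically to $N$, whereas double transpositions lift to elements of order $4$ in the double cover. Hence $M=1$.

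*Case 1: $Y=T$.* Then $T=A_{n-j}$ and $H$ is sharply $j$-transitive. If $j=1$, then $n=|H|$ and conclusion (1) holds.

Let $j\ge2$. By Jordan and Zassenhaus [3, Section 7.6], $H$ is $M_{11}$ or $M_{12}$, has socle $L_2(Q)$ and degree $Q+1$, or is a Frobenius group with composition factor $A_5$. By Section 2.3, $n=r$ and $H$ is $M_{11}$ or $\mathrm{SL}_2(Q)$ with $Q$ even. Then $H_\beta$ is a point stabilizer, and $t$ fixes that point. The normalizer of $H_\beta$ in $A_{r-1}$ is $M_{10}$ or lies in $\mathrm{A\Gamma L}_1(Q)$, respectively. So $\langle H,t\rangle$ lies in $M_{11}$ or $\mathrm{P\Gamma L}_2(Q)$, contrary to (3.2).

*Case 2: $Y=H$.* Then $S=A_{n-j}$ and $n-j=r$. The group $H^{[1]}$ lies in $S_j$, which does not contain $A_{r-1}$, so $H^{[1]}=1$. Thus $H$ acts faithfully on an $r$-set $\Delta$, and it acts on the other $j$ points through the sign.

The group $H_\beta$ is the stabilizer of some $\delta\in\Delta$, and $t$ preserves its long orbit $\Delta\setminus\{\delta\}$. The points outside $\Delta$ moved by $H_\beta$ form a set invariant under $H$ and $t$, so there are none. As $t^2$ fixes $\delta$, the set $\Delta\cup\{\delta^t\}$ is invariant under $L$. So $j=1$ and $H=A_r$, and conclusion (2) holds. ∎

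**Theorem 4.2.** *$L$ is neither sporadic nor exceptional of Lie type.*

*Proof.* **Exceptional groups.** By [12, Theorem 1], the factors in a factorization of such a group are, up to small cyclic extensions:

- $\mathrm{SL}_3(q)$ with $\mathrm{SU}_3(q)$ or ${}^2G_2(q)$, in $G_2(q)$ with $q=3^f$;
- $J_2$ with $\mathrm{SU}_3(4)$, in $G_2(4)$;
- $\mathrm{Sp}_8(q)$ with ${}^3D_4(q)$, in $F_4(q)$ with $q$ even.

Section 2.3 leaves only $H=\mathrm{SL}_3(q)$, with $r=q^2+q+1$. Then $|M|$ is $q^2-1$ or $q-1$, so it is even and less than $r$. As $r\nmid|\mathrm{GL}_e(s)|$ when $s^e<r$, Lemma 3.2 makes $N$ quasisimple. But the multiplier of $L$ has odd order.

**Sporadic groups.** By [18, Theorem C], those with a factorization into two insolvable subgroups are $M_{11}$, $M_{12}$, $M_{24}$ and the seven groups in Table 2.

Let $L$ be one of these Mathieu groups. If $s^e$ divides $|L|$ and $e>1$, then the largest prime divisor of $|L|$ does not divide $|\mathrm{GL}_e(s)|$. So $N$ is quasisimple and $|M|\le2$.

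For $M_{11}$ and $M_{12}$, both $|T|$ and $|H|$ are divisible by $5$, contrary to (3.1). For $M_{24}$ we have $M=1$, and one factor is $M_{23}$ or $L_2(23)$. The other is insolvable, so $T=L_2(23)$ and $|H|=40320$. This forces $S=A_7$. But then $|H|$ is $2520$, $5040$ or a multiple of $|A_7||A_6|$.

Table 2 lists the remaining maximal factors that could contain $H$. Each is followed by a divisor of $|H|$, obtained from the index of the other factor.

| $L$ | Overgroup of $H$, and a divisor of its order |
|---|---|
| $J_2$ | $U_3(3)$: $1008$ |
| $HS$ | $M_{22}$: $176$; $\ U_3(5).2$: $100$ |
| $He$ | $\mathrm{Sp}_4(4).2$: $425$; $\ 7^2{:}\mathrm{SL}_2(7)$: $7^3$ |
| $Ru$ | $L_2(29)$: $29$; $\ {}^2F_4(2)$: $65$ |
| $Suz$ | $G_2(4)$: $65$; $\ U_5(2)$ or $3^5{:}M_{11}$: $3^4\cdot11$ |
| $Fi_{22}$ | ${}^2F_4(2)'$: $65$; $\ 2.U_6(2)$: $77$ |
| $Co_1$ | $3.Suz.2$ or $(A_4\times G_2(4)).2$: $65$; $\ Co_2$ or $Co_3$: $5^2\cdot23$ |

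Table 2. The remaining sporadic groups.

The divisor $7^3$ contradicts $r^2\nmid|H|$. The divisors $65$ and $77$ force $S=A_{13}$ and $S=A_{11}$, which the overgroups do not involve. The divisors $3^4\cdot11$ and $5^2\cdot23$ force $S$ to be $M_{11}$ and $M_{23}$ with $J\ne1$. Then $|H|$ is divisible by $5^2$ and $11^2$ respectively, and the order of the overgroup is not. In the other five entries, $H$ contains the socle of the overgroup by [1], and that socle is not a possible $S$. ∎

## 5. Some technical lemmas

In this section and the next, $L$ is classical over $\mathbb F_q$, $q=p^f$, and is not alternating. Let $\hat L$ be its simply connected version, of absolute rank $l$ and with Weyl group $\mathcal W$. By Lemma 2.2, $h\ge4$.

We use the standard fact that, for $s\ne p$, a Sylow $s$-subgroup normalizes a maximal torus. It gives

$$|L|_s\le(q+1)^l\,|\mathcal W|_s. \tag{5.1}$$

This bound holds for every group of Lie type.

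**Lemma 5.1.** *$M$ has a normal Sylow $p$-subgroup $O$, and $N/O$ is quasisimple. Consequently*

$$|T|_{p'}|H|_{p'}\le|\hat L|_{p'},\qquad |T|_p|H|_p\ge|L|_p. \tag{5.2}$$

*Proof.* Suppose that $M$ contains a noncentral chief factor of order $s^e$, with $s\ne p$. By (5.1),

$$e\le l\log_2(q+1)+2l-1,\qquad\text{and}\qquad e\le l\log_3(q+1)+l/2\ \text{ if } p=2.$$

Since $r$ divides $|L|$, the group $L$ is not $U_4(2)\cong\mathrm{PSp}_4(3)$. Hence $e<(q^l-1)/2$, except that $e\le4$ for $\mathrm{Sp}_6(2)$.

By the Landazuri–Seitz bounds [14, Theorem 5.3.9], nontrivial projective representations of $L$ in characteristic other than $p$ have degree at least $(q^l-1)/2$, unless $L=U_4(3)$. For $\mathrm{Sp}_6(2)$ the degree is at least $7$. For $U_4(3)$ we would need $s=2$ and $e\le7$, but $3^6\nmid|\mathrm{GL}_7(2)|$.

So (FT) leaves only $p=2$ and $L\le\mathrm{Sp}_{2j}(2)$ with $2^j\le e$. Comparing $2$-parts gives $j^2\ge lfh/2\ge2lf$. Then $e\ge2^j>\frac34j^2\ge\frac32lf\ge e$, a contradiction.

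Lemma 3.2 now applies. The $p'$-part of the multiplier of $L$ is $|Z(\hat L)|$, so (5.2) follows from (3.1). ∎

For a group $Y$, define its *weight* by

$$w_h(Y)=|Y|_{p'}\big/|Y|_p^{\,1+2/h}.$$

The weight is multiplicative along a composition series. If $h\ge6$, then $w_h(Y)\ge|Y|/|Y|_p^{7/3}$.

We have $|\hat L|_p=q^{lh/2}$ and $|\hat L|_{p'}=\prod(q^{d_i}\mp1)$, where $\sum d_i=l+lh/2$. So (5.2) gives

$$w_h(T)\,w_h(H)\le w_h(\hat L)=\prod(1\mp q^{-d_i})<1. \tag{5.3}$$

The product is less than $3/4$ when $L$ is symplectic or orthogonal and $q=2$. The next two lemmas bound the left side from below.

**Lemma 5.2.** *Let $L$ be symplectic or orthogonal with $h\ge6$, and let $Y\le L$ be nonabelian simple.*

1. *If $Y$ is $L_n(q_0)$ or $U_n(q_0)$ in characteristic $p$, then $n\le h/2+1$.*
2. *If $p=2$, then $w_h(Y)>0.64$.*
3. *If $p$ is odd, then $w_h(Y)>0.4$, unless $Y$ has type $D_n$ ($n\ge4$) in characteristic $p$. In that case $w_h(Y)>0.2$.*

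*Proof.* The natural module of $L$ is self-dual, of dimension at most $h+2$.

For (1) we may take $n\ge5$. The nontrivial irreducible modules of dimension less than $2n$ are twists of the natural module or its dual [14, Proposition 5.4.11]. These are not self-dual, so they occur in pairs. Hence $2n\le h+2$.

*Suppose that $Y$ is not of Lie type in characteristic $p$.* We claim that $|Y|_p^{7/3}\le|Y|$, which gives $w_h(Y)\ge1$.

- For $A_n$ with $n\ge8$, use $|A_n|_p\le2^{n-2}$.
- For $L_2(q_0)$ with $q_0\ge7$, use $|Y|_p\le q_0+1$.
- For $A_5$, $A_6$, $A_7$, $L_3(4)$, $U_4(2)$ and the sporadic groups, read it from the order.
- For all other groups of Lie type, substitute (5.1) in the order formula.

Here $\mathrm{Sp}_4(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ are treated as $A_6$, $U_3(3)$ and $L_2(8)$. The Tits group with $p=2$ is separate. Its minimal degree $26$ gives $h\ge24$, and then its weight exceeds $2$.

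*Suppose that $Y$ is of Lie type over $\mathbb F_{q_0}$ in characteristic $p$.* Let $h_0$ be its Coxeter number, and $z$ the order of the centre of its simply connected version. The order formula reads

$$w_h(Y)=\frac cz\,|Y|_p^{\,2/h_0-2/h},$$

where $c$ is a product like that in (5.3). Always $c>0.57$. Moreover $c>0.64$ unless $Y=L_n(2)$, and $c>0.8$ if $q_0>2$. Minimal degrees below are from [14, Proposition 5.4.13].

For types $A_1$, $B$, $C$, $D$ and $G_2$, twisted or not, the minimal degrees give $h_0\le h$. (For type $C_n$, note that the natural module carries no invariant quadratic form.) So $w_h(Y)\ge c/z$. Here $z=1$ if $p=2$; otherwise $z\le2$, or $z\le4$ in type $D$.

For type $A_{n-1}$ with $n\ge3$, part (1) shows that the power of $|Y|_p$ is at least $q_0$, and at least $q_0^2$ if $n\ge6$. Also $z\le q_0+1$, and $z=1$ if $q_0=2$ and $n\le5$. The bounds follow.

For types $F_4$ and $E$, the minimal degrees give $h\ge2h_0$. The power of $|Y|_p$ is then at least $4$, while $z\le3$. ∎

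In the next lemma $h$ is a free parameter.

**Lemma 5.3.** *Let $h\ge6$, $O_p(H)=1$ and $p\ne r$. If $S$ is projective with $p_0=p$, assume that $d\le h/2+1$. Then $w_h(H)>1.6$ for $p=2$, and $w_h(H)>5$ for odd $p$, except in the following cases.*

1. *$H=L_3(p)$ with $p\le5$. Then $w_h(H)>1.3$ for $p=2$, and $w_h(H)>2.5$ otherwise.*
2. *$p=2$ and $H=\mathrm{SL}_2(16).4$. Then $w_h(H)=255/64^{1+2/h}$, and $\mathcal W$ has an element of order $8$.*

*Proof.* *Suppose that $S$ is projective with $p_0=p$.* By Lemma 2.4, $H=F$, so $|H:S|$ divides $k$. Hence

$$w_h(H)\ge c\,Q^{(d-1)(1-d/h)}\big/|H:S|_p^{4/3},\qquad c=\prod_{i=2}^d(1-Q^{-i}).$$

For $d\ge5$ the exponent of $Q$ is at least $(d-2)/2$. This suffices, since $(d,Q)=(5,3)$ does not give a prime $r$.

For $d=3$ the exponent is at least $1$. The bound is $21/16$, $208/81$ and $2976/625$ for $Q=2,3,5$, and exceeds $5$ for $Q\ge8$.

For $d=2$ the bound exceeds $2.5$ unless $H=\mathrm{SL}_2(16).4$. In that group an element of order $17$ is conjugate to its square. This conjugacy is realized in $\mathcal W$, and $2$ has order $8$ modulo $17$.

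*In all other cases* $E$ is a $p'$-group. Let $x\ge|F|_p$, so that also $|J|_p\le x$. Let $y$ be a lower bound for $|J|_{p'}$, valid when $J\ne1$. Then

$$w_h(H)\ge|S|\,x^{-7/3}\min(1,\,y\,x^{-4/3}).$$

Table 3 gives admissible values of $x$ and $y$, and the resulting bound. The entries for $y$ come from the socle of $F_\beta$. Those for $x$ come from the order of $F$ and $p\ne r$. For $L_2(Q)$ we use $15\mid Q-1$, and for the last row we use (5.1). ∎

| $S$ | $x$ | $y$ | Weight exceeds |
|---|---|---|---|
| $A_7$, $p=2$ | $16$ | $45$ | $3$ |
| $A_7$, $p$ odd | $9$ | $40$ | $14$ |
| $A_r$, $r\ge11$ | $2^{r-2}$ | $(r-1)!/2^{r-1}$ | $8$ |
| $L_2(11)$ | $5$ | $12$ | $15$ |
| $M_{11}$ | $16$ | $40$ | $12$ |
| $M_{23}$ | $128$ | $3465$ | $100$ |
| $L_2(Q)$ | $Q/3$ | $Q$ | $80$ |
| $L_3(2)$ | $3$ | $4$ | $11$ |
| $L_3(3)$, so $p=2$ | $16$ | $9$ | $1.9$ |
| $L_3(Q)$, $Q\ge5$ | $2Q^2$ | $Q^2$ | $5$ |
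| $L_5(2)$, $L_7(2)$ | $81$ | $16$ | $16$ |
| other $L_d(Q)$ | $k(2Q+2)^{d-1}$ | $Q^{d-1}$ | $5$ |

Table 3. Weights of stabilizers.

**Lemma 5.4.** *Suppose that $O_p(H)\ne1$ and that $H$ lies in the stabilizer $P=P_m$ of a maximal totally singular $m$-subspace $W$. Suppose that $T\cap P$ fixes a subspace $W_0$ with $0<W_0<W$. Then $S=L_d(Q)$ with $Q^d=|W|$, and*

$$|H|_{p'}\ge3(|W|-1)\ \text{ if }p=2,\qquad |H|_{p'}\ge8(|W|-1)\ \text{ if }p\text{ is odd}.$$

*If $m\ge4$ and $W_0$ has codimension $2$, then $d=m$.*

*Proof.* Since $P=H(T\cap P)$, the group $H$ is transitive on the subspaces of $W$ of dimension $\dim W_0$. The kernel of its action on the $1$-subspaces of $W$ is solvable. Lemmas 2.1 and 2.4(1) now identify $S$.

For $d\ge3$ we have $|H|_{p'}\ge(Q^2-1)(Q^d-1)$. For $d=2$ use Lemma 2.4(2).

If $d<m$, then $H$ preserves an extension field structure on the dual of $W$. It is then not transitive on the $2$-subspaces of the dual. ∎

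## 6. The classical case

Choose a maximal factorization $L=AB$ as in Lemma 2.2, with $\{Y,Z\}=\{T,H\}$, $Y\le A$ and $Z\le B$. If $O_p(H)\ne1$, then by the Borel–Tits theorem we may take the maximal subgroup containing $H$ to be parabolic.

### 6.1. Linear case

**Theorem 6.1.** *$L$ is not linear.*

*Proof.* Let $L=L_n(q)$, and let $B=P_1$ be the stabilizer of $\langle v\rangle$. The group $A\cap B$ fixes a proper nonzero subspace of $\mathbb F_q^n/\langle v\rangle$, namely the image of $\mathbb F_{q^b}v$ or of $v^\perp$. As $B=Z(A\cap B)$, Lemma 2.1 applies to $Z$ on this quotient.

We claim that $Z$ induces at least $\mathrm{SL}_{n-1}(q)$. This is immediate if $n-1$ is prime, so let $n\ge9$. Put $e=n-2$ if $A$ is a field extension subgroup with $b$ odd, and $e=n-3$ otherwise. Then $q_e$ divides $|L:A|$, and hence $|Z|$. Since $e$ is coprime to $n-1$ and exceeds $(n-1)/2$, the prime $q_e$ divides the order of no other group allowed by Lemma 2.1. This proves the claim.

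By (5.2), $|Y|_{p'}\le q^n-1$. The group $Y$ is transitive on $1$-subspaces. So by Lemma 2.1, either its preimage lies in $\Gamma\mathrm L_2(q^{n/2})$, or $|Y|_p=3$. As $(n,q)\ne(4,2)$,

$$|Y|_p\le\tfrac n2\,q^{n/2}<q^{n-1}=|O_p(B)|.$$

By (5.2) again, $Z$ meets $O_p(B)$ nontrivially. By irreducibility it contains $O_p(B)$.

Thus $Z=H$, and $H_\beta$ contains a Sylow $p$-subgroup $U$ of $L$. The Frattini argument gives $t\in H_\beta N_L(U)\le B$, contrary to (3.2). ∎

### 6.2. Unitary case

**Theorem 6.2.** *$L$ is not unitary.*

*Proof.* If $L=U_9(2)$, then $19$ divides $|Y|$ and $43$ divides $|Z|$, so $r\in\{19,43\}$. This forces $S=A_r$, which neither $J_3$ nor $P_1$ involves. So $L=U_{2m}(q)$.

We claim that $A=N_1$ and $Y\ge A^\infty$. Suppose first that $A=N_1$ and $Y\not\ge A^\infty$. The group $B$ does not contain $A^\infty$, since it would then contain all its conjugates. So $A=Y(A\cap B)$ gives a core-free factorization of $\mathrm{PGU}_{2m-1}(q)$, and (U2) applies. The case $L=U_{10}(2)$ is impossible, because $19\cdot43$ divides $|L:B|$ and hence $|Y|$. So $L=U_4(q)$ with $q\in\{3,5\}$, and $|Y|_p\le q$.

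If instead $A=L_3(4)<U_4(3)$, then $7\nmid|B|$. So $Y=H=L_3(2)$, and again $|Y|_p\le q$.

In both cases $|Z|_p\ge q^5$, which forces $B=P_2$ and $O_p(Z)\ne1$. Then $Z=H$, and $S$ is a section of $L_2(q^2)$ with $q$ odd. This contradicts Lemma 2.4(1), and the claim is proved.

By Section 2.3, $Y\ne H$. So $T=\mathrm{SU}_{2m-1}(q)$, and (5.2) gives

$$|H|_{p'}\le q^{2m}-1,\qquad |H|_p\ge q^{2m-1}.$$

If $O_p(H)\ne1$, then $H\le P_m$, and $T\cap P_m$ fixes a hyperplane of $W$. As $|W|=q^{2m}$, this contradicts Lemma 5.4.

If $O_p(H)=1$, the displayed bounds give $p\ne r$ and $w_{4m-2}(H)<1$. In the projective case with $p_0=p$ we have $d\le2m$, so Lemma 5.3 applies with parameter $4m-2$. Its case (2) requires $m\ge4$. In every case it gives $w_{4m-2}(H)>1$, a contradiction. ∎

### 6.3. Symplectic and orthogonal case

Let $L$ be symplectic or orthogonal.

**Lemma 6.3.** *$O_p(H)\ne1$.*

*Proof.* Suppose that $O_p(H)=1$.

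First let $L=\mathrm{PSp}_4(q)$, so that $q\ge4$. If $A\cong B\cong L_2(q^2).2$, then $q^2(q^2-1)/2$ divides both $|T|$ and $|H|$. So both groups contain a copy of $\mathrm{SL}_2(q^2)$, contrary to (5.2).

Otherwise, either $|Z|_p\le q$ and $|Y|_p\le2q^2$, or $Z=H$ is an almost simple subgroup of $\mathrm{SL}_2(q)\wr2$, with $|H|_p\le2q$ and $|T|_p\le q^2$. In both cases $|T|_p|H|_p\le2q^3<|L|_p$, contrary to (5.2).

Now let $h\ge6$. By Lemma 2.2(d),

$$|H|_p\ge|L:T|_p\ge q^{h/2}. \tag{6.1}$$

In particular $p\ne r$. By Lemma 5.2(1), Lemma 5.3 applies.

Let $p$ be odd. By (5.3) and Lemma 5.2, $w_h(H)<5$, so $H=L_3(p)$. Then (6.1) gives $q=p$ and $h=6$. Hence $|T|_p<p^{12}$, and $T$ is not of type $D_n$ with $n\ge4$ in characteristic $p$. Now $w_h(T)w_h(H)>0.4\cdot2.5=1$, contrary to (5.3).

Let $p=2$. Then $w_h(H)<1/0.64<1.6$, so $H$ is $L_3(2)$ or $\mathrm{SL}_2(16).4$. In the latter case $h=8$: the Weyl groups with $h=6$ have no element of order $8$, and $h\ge10$ gives $w_h(H)>1.7$. In both cases $w_h(H)>1.3$, and (6.1) gives $q=2$. Then $w_h(T)w_h(H)>0.64\cdot1.3>3/4$, contrary to (5.3). ∎

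Thus $S=L_d(Q)$ with $p_0=p$. We may assume that $T\le A$ and $H\le B$, where $B$ is $P_1$ or $P_m$ as in Lemma 2.2(c) or Table 1.

**Lemma 6.4.** *$B\ne P_1$.*

*Proof.* Suppose that $B=P_1$.

If $L=\mathrm{PSp}_4(q)$, then $S$ is a section of $L_2(q)$, so $d=p=2$ and $q$ is a power of $Q$. Since $q^2-1$ divides $|L:A|$, Lemma 2.4(2) gives $Q=q$. Also $q^2+1$ divides $|T|$, so $T=\mathrm{SL}_2(q^2)$. Then (5.2) gives $|H|_{2'}\le Q^2-1$, contrary to Lemma 2.4(2).

If $L=\mathrm{Sp}_8(2)$, then $S=L_3(2)$ and $|H|_3\le9$. But $27$ divides $|L:A|$.

Otherwise, put $j=m-2$ for plus type, and $j=m-1$ in the other cases (with $m=3$ for $\Omega_7(q)$). Then $j\ge2$. In each of the first four rows of Table 1, $q_{2j}$ divides $|L:A|$, and hence $|H|$.

The prime $r$ divides the order of the Levi factor of $B$. So $dk$ divides $(j+1)f$, or $2if$ for some $i\le j$. On the other hand, $p$ has order at most $dk$ modulo each prime divisor of $|H|_{p'}$, so $2jf\le dk$. This rules out odd $d$. Hence $d=p=2$ and $Q=q^j$.

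By Lemma 2.4(2), the Levi factor contains an element of order $r(Q-1)/3$, where $r=q^j+1$. The odd part of the order of the centralizer there of an element of order $r$ divides $r(q-1)$, or $r(q^2-1)$ for plus type. So $(q^j-1)/3$ divides $q-1$ with $j\ge2$, or divides $q^2-1$ with $j\ge4$. Both are impossible, since $q^j\ge16$. ∎

**Lemma 6.5.** *$B\ne P_m$.*

*Proof.* Suppose that $B=P_m$ stabilizes $W$. We first remove three small groups.

*$L=\Omega_8^+(2)$.* Here $S=L_3(2)$, so $5\nmid|H|$. But each possible $A$ has index divisible by $5$.

*$L=\mathrm P\Omega_8^+(3)$.* Here $S=L_3(3)$, so $175$ divides $|T|$. This forces $T=\Omega_8^+(2)$, which has odd index in $L$. Then (5.2) gives $|H|_2\le4$, a contradiction.

*$L=\Omega_7(3)$.* Again $S=L_3(3)$. The order of $T$ is prime to $13$ and divisible by $|L:B|=1120$. So $T$ is $A_8$, $A_9$, $L_3(4)$, $U_4(3)$ or $\mathrm{Sp}_6(2)$. Thus $|T|_2|H|_2\ge2^6\cdot2^4>|L|_2$, and Lemma 5.1 gives $N/O=\mathrm{Spin}_7(3)$. In this group $H$ meets each conjugate of $T$ in a subgroup of odd order $|O|$. But $T$ and $H$ both contain noncentral involutions, and these form a single class in $\mathrm{Spin}_7(3)$.

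In the remaining cases $A$ is $O^-_{2m}(q)$, $N_1^-$, $N_1$ or $N_2^-$. Intersect $W$ with the large subspace fixed by $A$; in the first case, take the singular vectors of $W$ instead. This shows that $T$ is transitive on the maximal totally singular subspaces of the natural module of $A^\infty$.

By Table 1 and (U1), a group $\Omega^-_{2i}(q)$ with $i\ge3$ and $(i,q)\ne(3,3)$ has no proper simple subgroup with this property. If $A=N_1$, Table 1 applied to $A^\infty$ shows that such a proper subgroup lies in $\Omega^-_{2m-2}(q)$. There are therefore two possibilities. Below, $z=1$ if $p=2$, and $z\le4$ otherwise.

*Case 1.* $T$ is $\Omega_{2m}^-(q)$ in $\mathrm{Sp}_{2m}(q)$ or $\Omega_{2m+1}(q)$, or $T$ is $N_1^\infty$ in $\mathrm P\Omega_{2m}^+(q)$. Then $T\cap B$ fixes a hyperplane of $W$, and (5.2) gives $|H|_{p'}\le z(q^m-1)$. This contradicts Lemma 5.4.

*Case 2.* $T$ is $\Omega^-_{2m-2}(q)$ in $\mathrm P\Omega_{2m}^+(q)$. Then $T\cap B$ fixes a subspace of codimension $2$ in $W$, and (5.2) gives

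$$|H|_{p'}\le z(q^m-1)(q^{m-1}-1).$$

By Lemma 5.4, $S=L_m(q)$, with $m\ge5$ because $m=d$ is prime. So $|H|_{p'}\ge\prod_{i=2}^m(q^i-1)$, which exceeds this bound. ∎

## 7. The proof of Theorem 1

By Lemma 3.1, the group $L=N/M$ is nonabelian simple. Theorem 4.2 excludes the sporadic and exceptional groups. Theorems 6.1 and 6.2 and Lemmas 6.3–6.5 exclude the classical groups that are not alternating. Hence $L=A_n$. By Theorem 4.1, $N=A_n$ and conclusion (1) or (2) holds. ∎
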